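\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{setup}[subsubsection]{Setup}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{examples}[subsubsection]{Examples}

\title[Non-Noetherian split $F$-regular rings]{Non-Noetherian split $F$-regular rings in function fields of prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Datta, Schwede and Tucker conjectured that split $F$-regular rings in function fields are Noetherian. We show that this fails over every ground field that is not $F$-finite, in every function field of transcendence degree at least two. From transcendence degree three on, it fails even for local unique factorization domains.
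\end{abstract}

\maketitle

Let $k$ be a field of characteristic $p>0$ and $K$ a finitely generated extension of $k$. By a \emph{ring of $K/k$} we mean a $k$-subalgebra of $K$ whose fraction field is $K$. A domain $R$ of characteristic $p$ is \emph{split $F$-regular} if for each nonzero $c\in R$ there is an $e\geq 1$ for which the $R$-linear map
$$R\longrightarrow F^e_*R,\qquad 1\longmapsto F^e_*c,$$
has a left inverse. For Noetherian $F$-finite domains, this is the strong $F$-regularity of Hochster and Huneke \cite{HH89}.

Datta, Schwede and Tucker proved that a split $F$-regular monoid algebra $k[M]$, with $M\subseteq\mathbb Z^n$, is finitely generated. They offered this as evidence for the conjecture that every split $F$-regular ring in a function field over $k$ is Noetherian \cite{DST}. Our main result is that the conjecture is false whenever $[k:k^p]$ is infinite.

\begin{maintheorem}\label{A}
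Let $k$ be a field of characteristic $p$ with $[k:k^p]=\infty$, and let $K/k$ be a function field of transcendence degree $n$.
\begin{enumerate}
\item If $n\geq 2$, there is a non-Noetherian split $F$-regular ring of $K/k$ whose localizations at maximal ideals are all discrete valuation rings.
\item If $n\geq 3$, there is a non-Noetherian split $F$-regular ring of $K/k$ that is a local unique factorization domain.
\end{enumerate}
In both cases the ring has a $p$-basis, so it is free over its subring of $p$-th powers.
\end{maintheorem}

Neither bound on $n$ can be lowered. For $n\leq 1$, all rings of $K/k$ are Noetherian by the Krull--Akizuki theorem \cite[Theorem 11.7]{Mat89}. For $n=2$, all factorial rings of $K/k$ are Noetherian, by Heinzer's theorem that a Krull overring of a two-dimensional Noetherian domain is Noetherian \cite{Hei69}. The hypothesis $[k:k^p]=\infty$ is essential to our method, and we make no claim about the conjecture restricted to $F$-finite ground fields.

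Split $F$-regularity of non-Noetherian rings was studied by Datta and Smith, together with the weaker notion of \emph{$F$-pure regularity}, in which the map above is only required to be pure. They showed that an $F$-pure regular valuation ring is Noetherian \cite{DS16}. That result and the theorem on monoid algebras need no assumption on $[k:k^p]$. Theorem \ref{A}(1) shows in particular that the result on valuation rings does not extend to split $F$-regular Pr\"ufer domains in function fields.

Our rings are obtained by blowing up infinitely often. A given splitting of Frobenius will usually not survive such a process. We get around this by translating each new coordinate by a new member of a $p$-basis. Theorem \ref{A} then comes from two special cases of the following construction.

\begin{maintheorem}\label{B}
Let $A$ be a Noetherian domain of characteristic $p$ with an infinite $p$-basis. Let $r\geq 1$, and let $x,u_0,\dots,u_{r-1},a_0,a_1,\dots$ be distinct members of this $p$-basis. For $m=0,1,2,\dots$ choose any $g_m\in A[u_0,\dots,u_{m+r-1}]$ and put
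$$u_{m+r}\coloneqq\frac{u_m-g_m^p}{x}-a_m.$$
Then $R=A[u_r,u_{r+1},\dots]$ has a $p$-basis and is split $F$-regular.
\end{maintheorem}

The construction can be carried out along infinitely many divisors at once. As a result, a split $F$-regular ring need not even be generically Noetherian.

\begin{maincorollary}\label{C}
Let $K/k$ be as in Theorem \ref{A}, with $n\geq 2$. There is a split $F$-regular ring $R$ of $K/k$ such that $R[1/c]$ is non-Noetherian for every nonzero $c\in R$. If $n\geq 3$, one can arrange that the primes $\mathfrak q$ for which $R_{\mathfrak q}$ is non-Noetherian are dense in $\Spec(R)$.
\end{maincorollary}

We also show that the analogue of the conjecture for $F$-pure regular local rings fails over \emph{every} field of characteristic $p$, including $\mathbb F_p$ (Examples \ref{examples}).

Without the terms $a_m$, recursions of this shape are classical. The one used for Theorem \ref{A}(1) is the iterated Fermat quotient from the theory of integer-valued polynomials \cite{CC97}. The one used for Theorem \ref{A}(2) is of the kind in David's construction of non-Noetherian factorial rings \cite{Dav73}. Infinite sequences of $p$-independent coefficients appear in Nagata's examples \cite[Appendix]{Nag62}. What we add is that such a sequence makes the limit ring split $F$-regular.

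\medskip
\noindent\textbf{Structure of the paper:} After fixing terminology in Section \ref{conventions}, we produce suitable $p$-bases of regular local rings in Section \ref{pbases}. Section \ref{splitting} contains a criterion for a ring with a $p$-basis to be split $F$-regular. Theorem \ref{B} is proved in Section \ref{proofB}. Theorem \ref{A}, Corollary \ref{C} and the examples follow in Section \ref{consequences}.

\section{Conventions}\label{conventions}

Rings are commutative and of characteristic $p>0$. Local rings need not be Noetherian, while regular rings and discrete valuation rings are Noetherian by definition. A \emph{function field} over $k$ is a finitely generated field extension of $k$, possibly inseparable. The field $k$ is \emph{$F$-finite} if $[k:k^p]<\infty$.

For a domain $R$ and $q=p^e$, we write $R^q$ for the subring of $q$-th powers, and $F^e_*R$ for $R$ viewed as an $R$-module through $r\mapsto r^q$. For an ideal $I$, the ideal generated by the $q$-th powers of its elements is $I^{[q]}$. The module of absolute K\"ahler differentials of a field $L$ is $\Omega_L$.

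\section{$p$-bases}\label{pbases}

\subsection{Background on $p$-bases}
Let $P$ be a family of elements of a domain $R$ with fraction field $K$. For $q=p^e$, a \emph{$q$-monomial} in $P$ is a product $\prod_{b\in P}b^{i_b}$ with $0\leq i_b<q$ and almost all $i_b$ zero.

\begin{definition}
The family $P$ is \textbf{$p$-independent} if its $p$-monomials are linearly independent over $R^p$, or equivalently over $K^p$. It is a \textbf{$p$-basis} of $R$ if in addition $R=R^p[P]$.
\end{definition}

A family is $p$-independent if and only if its finite subfamilies are. A family of $s$ elements is $p$-independent if and only if it generates an extension of $K^p$ of degree $p^s$. Also, $P$ is $p$-independent (respectively, a $p$-basis of $K$) if and only if the $db$, $b\in P$, are linearly independent in (respectively, a basis of) $\Omega_K$. For these facts see \cite[\S 26]{Mat89}.

\begin{remark}\label{basic}
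Suppose $P$ is a $p$-basis of $R$.
\begin{enumerate}
\item By induction on $e$, the $q$-monomials in $P$ form a basis of $R$ over $R^q$.
\item Since $1/s=s^{p-1}(1/s)^p$, the family $P$ is a $p$-basis of every nonzero localization of $R$.
\item Since $R\cong R^p[T_b:b\in P]/(T_b^p-b^p: b\in P)$, each $b\in P$ gives a derivation $\partial_b$ of $R$ that sends $b$ to $1$ and the other members of $P$ to $0$.
\end{enumerate}
\end{remark}

\subsection{$p$-bases of regular local rings}
Kimura and Niitsuma proved that regular local rings essentially of finite type over a field have $p$-bases \cite{KN80}. We need one of a particular shape, so we include an argument.

\begin{proposition}\label{regular}
Let $(A,\mathfrak m,\kappa)$ be a regular local ring essentially of finite type over a field $k$. Let $x_1,\dots,x_d$ be a regular system of parameters of $A$, and $B$ a $p$-basis of $k$. Then $A$ has a $p$-basis $\{x_1,\dots,x_d\}\sqcup C$ such that $B\setminus C$ and $C\setminus B$ are finite. In particular, $C$ is infinite if $k$ is not $F$-finite.
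\end{proposition}

\begin{proof}
Write $\kappa$ as the fraction field of a domain $k[T_1,\dots,T_s]/(f_1,\dots,f_t)$. Then $\Omega_\kappa$ is the quotient of
$$(\Omega_k\otimes_k\kappa)\oplus\bigoplus_{i=1}^s\kappa\,dT_i$$
by the span of $df_1,\dots,df_t$. Hence $\Omega_k\otimes_k\kappa\to\Omega_\kappa$ has finite-dimensional kernel and cokernel. The kernel lies in the span of $\{db:b\in B_0\}$ for some finite $B_0\subseteq B$. So $B\setminus B_0$ is $p$-independent in $\kappa$, and becomes a $p$-basis of $\kappa$ after we add finitely many elements. Let $C\subseteq A$ consist of $B\setminus B_0$ and lifts of these elements.

Put $A'=A^p[x_1,\dots,x_d,C]$. Since $A'$ contains $A^p$, it is local with maximal ideal $\mathfrak m'=\mathfrak m\cap A'$. We have $\mathfrak m'A=\mathfrak m$, and $A'\to\kappa$ is surjective. Thus $A=A'+\mathfrak m'A$. If $A$ is a localization of $k[z_1,\dots,z_l]$, then $A=A'[B_0,z_1,\dots,z_l]$, so $A$ is a finite $A'$-module. Nakayama's lemma gives $A=A'$.

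It remains to prove $p$-independence. The initial forms of the $x_i$ and of the members of $C$ form a $p$-basis of $\gr_{\mathfrak m}A=\kappa[X_1,\dots,X_d]$. Given a nontrivial relation $\sum_\mu\lambda_\mu^p\mu=0$ among $p$-monomials, with $\lambda_\mu\in A$, its terms of least $\mathfrak m$-adic order would give a nontrivial relation of the same form in $\gr_{\mathfrak m}A$. This is impossible.
\end{proof}

\section{Split $F$-regularity}\label{splitting}

\subsection{$p^{-e}$-linear maps}
Let $R$ be a domain and $q=p^e$. An additive map $\phi\colon R\to R$ is \emph{$p^{-e}$-linear} if $\phi(r^qs)=r\phi(s)$ for all $r,s\in R$. These are the $R$-linear maps $F^e_*R\to R$. For $c\in R$, define the ideal
$$J_e(c)\coloneqq\{\phi(c):\phi\colon R\to R\text{ is $p^{-e}$-linear}\}.$$
Then $R$ is split $F$-regular if and only if, for every $c\neq0$, we have $J_e(c)=R$ for some $e\geq1$.

\begin{lemma}\label{separated}
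Let $R$ be a split $F$-regular domain.
\begin{enumerate}
\item Every nonzero localization of $R$ is split $F$-regular.
\item If $x\in R$ is not a unit, then $\bigcap_{N}x^NR=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c\neq0$, and let $\phi$ be $p^{-e}$-linear with $\phi(c)=1$. It extends to any localization by $\phi(r/s)=\phi(rs^{q-1})/s$, and the map $z\mapsto\phi(sz)$ sends $c/s$ to $1$. This proves (1). For (2), we have $\phi(x^qR)\subseteq xR$, so $c\notin x^qR$.
\end{proof}

\subsection{A criterion for rings with a $p$-basis}
The second part of the next result is a variant of the usual test for strong $F$-regularity by a single element \cite[Theorem 3.3]{HH89}. It does not require $R$ itself to be Noetherian or $F$-finite.

\begin{proposition}\label{criterion}
Let $R$ be a domain with a $p$-basis $P$. Then $R$ is split $F$-regular in each of the following cases.
\begin{enumerate}
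\item $R_{\mathfrak q}$ is split $F$-regular for every prime $\mathfrak q$.
\item $R[1/x]$ is Noetherian for some $x\in P$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Remark \ref{basic}(1), each $c\in R$ is uniquely a finite sum
$$c=\sum_\mu\phi_{e,\mu}(c)^{q}\mu,$$
where $q=p^e$ and $\mu$ runs over the $q$-monomials in $P$. The coordinate maps $\phi_{e,\mu}$ are $p^{-e}$-linear. For any $p^{-e}$-linear $\phi$ we have $\phi(c)=\sum_\mu\phi_{e,\mu}(c)\phi(\mu)$. Hence $J_e(c)$ is generated by the coordinates of $c$. By Remark \ref{basic}(2), its formation commutes with localization.

Fix $c\neq0$, so that $J_e(c)\neq0$. If $d\in J_e(c)$, then $\phi_{1,\mu}(d)\in J_{e+1}(c)$ for every $p$-monomial $\mu$. Since $d=\sum_\mu\phi_{1,\mu}(d)^p\mu$, we get
$$J_e(c)\subseteq J_{e+1}(c)^{[p]}.$$
The ideals $J_e(c)$ therefore increase with $e$, and their union $J$ is a nonzero ideal with $J=J^2$. We must show that $J=R$.

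In case (1), we have $JR_{\mathfrak q}=R_{\mathfrak q}$ for all $\mathfrak q$, so $J=R$.

In case (2), $JR[1/x]$ is a nonzero idempotent ideal of a Noetherian domain, so it is the unit ideal. Thus $x^N\in J_e(c)$ for some $N$ and $e$. Choose $f\geq1$ with $p^f>N$. Then $x^N$ is a $p^f$-monomial, and
$$1=\phi_{f,x^N}(x^N)\in J_{e+f}(c).$$
So $J=R$ in this case as well.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{proofB}

\subsection{Exchanging members of a $p$-basis}
With Corollary \ref{C} in mind, we allow several copies of the recursion at the same time.

\begin{setup}\label{setup}
Let $A$ be a domain with fraction field $K$ and $p$-basis $P$. Fix $r\geq1$ and an index set $I$. Suppose that
$$x_i,\qquad u_{i,0},\dots,u_{i,r-1},\qquad a_{i,0},a_{i,1},\dots\qquad\qquad(i\in I)$$
are members of $P$, all distinct. For each $i$, and successively for $m\geq0$, choose $g_{i,m}\in A[u_{i,0},\dots,u_{i,m+r-1}]$ and define
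$$b_{i,m}\coloneqq\frac{u_{i,m}-g_{i,m}^p}{x_i},\qquad u_{i,m+r}\coloneqq b_{i,m}-a_{i,m}.$$
Let $R\subseteq K$ be the $A$-algebra generated by all the $u_{i,m}$. Let $P_0$ be obtained from $P$ by deleting all the $u_{i,0},\dots,u_{i,r-1}$ and all the $a_{i,m}$. Note that each $x_i$ lies in $P_0$.
\end{setup}

\begin{proposition}\label{exchange}
In Setup \ref{setup}, the family $P'$ consisting of $P_0$ and all the $b_{i,m}$ is a $p$-basis of $R$.
\end{proposition}

\begin{proof}
Each $b_{i,m}=u_{i,m+r}+a_{i,m}$ lies in $R$. For all $i\in I$ and $m\geq0$ we have
\begin{align}
u_{i,m}&=g_{i,m}^p+x_ib_{i,m},\label{eq-u}\\
a_{i,m}&=b_{i,m}-u_{i,m+r}.\label{eq-a}
\end{align}
By \eqref{eq-u}, the ring $R^p[P']$ contains every $u_{i,m}$. By \eqref{eq-a}, it then contains every $a_{i,m}$. So it contains $P$, hence $A=A^p[P]$, and hence all of $R$.

To prove $p$-independence, fix an integer $M\geq0$, a finite set $I_0\subseteq I$, and a finite set $Q\subseteq P_0$ containing $x_i$ for all $i\in I_0$. Let $Q'$ be the subfamily of $P'$ consisting of $Q$ and the $b_{i,m}$ with $i\in I_0$ and $m<M+r$. It has
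$$s=|Q|+|I_0|(M+r)$$
members, and every finite subfamily of $P'$ is contained in one of this form.

Let $i\in I_0$. By \eqref{eq-u}, the field $K^p(Q')$ contains $u_{i,m}$ for $m<M+r$. By \eqref{eq-a}, it then contains $a_{i,m}$ for $m<M$. In particular, it contains $Q$ and the elements
$$u_{i,0},\dots,u_{i,r-1},\ a_{i,0},\dots,a_{i,M-1}\qquad(i\in I_0).$$
These are $s$ distinct members of $P$. Therefore $[K^p(Q'):K^p]\geq p^s$, and $Q'$ is $p$-independent.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[\textbf{Proof of Theorem \ref{B}}]
Apply Proposition \ref{exchange} with $I$ a single index. It shows that $R$ has a $p$-basis containing $x$. All the $u_m$ lie in $A[1/x]$, so $R[1/x]=A[1/x]$ is Noetherian. By Proposition \ref{criterion}(2), $R$ is split $F$-regular.
\end{proof}

\section{Consequences of Theorem \ref{B}}\label{consequences}

\subsection{Two towers of blow-ups}
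We first exhibit two choices of the $g_m$ that give non-Noetherian rings. The $a_m$ are arbitrary in this subsection.

Let $T$ be a domain, $x\in T$ a nonzero element, and $h\in T$ a nonzerodivisor modulo $x$. If $xf=(xU-h)g$ in $T[U]$, then reduction modulo $x$ shows that $x$ divides $g$. So $T[U]/(xU-h)$ has no $x$-torsion, and it maps isomorphically onto $T[h/x]$. In particular,
\begin{equation}\label{blowup}
T[h/x]\big/xT[h/x]\cong\big(T/(x,h)\big)[U],
\end{equation}
with $U$ the class of $h/x$.

\begin{lemma}\label{tower-two}
Let $(A,\mathfrak m,\kappa)$ be a two-dimensional regular local ring with regular system of parameters $x,u_0$. Let $a_0,a_1,\ldots\in A$, and put
$$u_{m+1}=\frac{u_m-u_m^p}{x}-a_m,\qquad R=A[u_1,u_2,\dots].$$
Then
$$R/xR\cong\kappa[U_1,U_2,\dots]/(U_m-U_m^p:m\geq1).$$
This ring is not Noetherian, and its localizations at prime ideals are fields.
\end{lemma}

\begin{proof}
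Put $R_m=A[u_1,\dots,u_m]$ and $h_m=u_m-u_m^p-xa_m$, so that $R_{m+1}=R_m[h_m/x]$. Let
$$\Lambda_m=\kappa[U_1,\dots,U_m]/(U_1-U_1^p,\dots,U_m-U_m^p),\qquad\Lambda_0=\kappa.$$
We claim that $h_m$ is a nonzerodivisor on $R_m/xR_m$, with quotient $\Lambda_m$. For $m=0$ this holds because $h_0$ is congruent modulo $x$ to a unit multiple of $u_0$. If it holds for $m$, then \eqref{blowup} gives
$$R_{m+1}/xR_{m+1}\cong\Lambda_m[U_{m+1}].$$
The image of $h_{m+1}$ in this ring is $U_{m+1}-U_{m+1}^p$, whose leading coefficient is a unit. The claim for $m+1$ follows.

The map $R_m/xR_m\to R_{m+1}/xR_{m+1}$ factors through $\Lambda_m$, so $R/xR=\bigcup_m\Lambda_m$. Each $\Lambda_m$ is a product of $p^m$ copies of $\kappa$. The union has infinitely many idempotents, so it is not Noetherian. It is von Neumann regular, so its localizations at primes are fields.
\end{proof}

\begin{lemma}\label{tower-three}
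Let $A$ be a three-dimensional regular local ring with regular system of parameters $x,u_0,u_1$. Let $a_0,a_1,\ldots\in A$, and put
$$u_{m+2}=\frac{u_m-u_{m+1}^p}{x}-a_m,\qquad R=A[u_2,u_3,\dots].$$
\begin{enumerate}
\item The formulas $A_0=A$ and $A_{m+1}=A_m[u_{m+2}]_{(x,u_{m+1},u_{m+2})}$ define regular local rings, each dominating the preceding one. The elements $x,u_m,u_{m+1}$ form a regular system of parameters of $A_m$.
\item The union $S=\bigcup_mA_m$ is the localization of $R$ at a prime ideal, and $x$ is a prime element of $S$.
\item $S$ is not Noetherian.
\item If $\bigcap_Nx^NS=0$, then $S$ is a unique factorization domain.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $A_m$ is as stated, and put $h_m=u_m-u_{m+1}^p-xa_m$. Then $x,h_m,u_{m+1}$ is also a regular system of parameters of $A_m$, and $u_{m+2}=h_m/x$. By \eqref{blowup}, the quotient $A_m[u_{m+2}]/(x)$ is a polynomial ring in the class of $u_{m+2}$ over $A_m/(x,h_m)$. The latter is a discrete valuation ring with uniformizer $u_{m+1}$. So $(x,u_{m+1},u_{m+2})$ is a maximal ideal of $A_m[u_{m+2}]$ lying over the maximal ideal of $A_m$, and $A_{m+1}/xA_{m+1}$ is regular of dimension two with parameters $u_{m+1},u_{m+2}$. This proves (1).

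(2) By (1), $S$ is local, and its maximal ideal $\mathfrak n$ is generated by $x$ and the $u_m$. Induction on $m$ gives $A_m\subseteq R_{\mathfrak n\cap R}$, so $S=R_{\mathfrak n\cap R}$. The ring $S/xS$ is the direct limit of the domains $A_m/xA_m$, so it is a domain.

(3) We have $u_m\equiv u_{m+1}^p$ modulo $xA_{m+1}$. Hence the maximal ideal of $S/xS$ equals its own square. Moreover, $u_0\equiv u_m^{p^m}\not\equiv0$ modulo $xA_m$ for every $m$, so $u_0\notin xS$ and this maximal ideal is nonzero. By Nakayama's lemma it is not finitely generated.

(4) We use Nagata's argument for factoriality. By hypothesis, every nonzero element of $S[1/x]$ has the form $x^jc$ with $j\in\mathbb Z$ and $c\in S\setminus xS$. For such a $c$ we have $cS[1/x]\cap S=cS$, because $x$ is prime. Consequently, if $c$ is a prime element or a unit of $S[1/x]$, then it is one of $S$.

By (2), $S[1/x]$ is a localization of $R[1/x]=A[1/x]$, so it is factorial. Factor a nonzero element of $S$ in $S[1/x]$, and multiply each factor by a power of $x$ so that it lies in $S\setminus xS$. This writes the element as $x^j\varepsilon\pi_1\cdots\pi_l$, where $\varepsilon$ is a unit of $S$ and the $\pi_i$ are prime elements of $S$ not divisible by $x$. Since $x$ is prime, $j\geq0$. Thus $S$ is factorial.
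\end{proof}

\subsection{Proof of Theorem \ref{A}}
Any finitely generated ring of $K/k$ becomes regular after inverting a suitable nonzero element. So for each $d\leq n$ there is a regular local ring of $K/k$ of dimension $d$ that is essentially of finite type over $k$. By Proposition \ref{regular}, any regular system of parameters of such a ring extends to an infinite $p$-basis.

For (1), take such a ring $A$ with $d=2$ and parameters $x,u_0$. Let $a_0,a_1,\dots$ be further distinct members of the $p$-basis. Apply Theorem \ref{B} with $r=1$ and $g_m=u_m$. It shows that the ring $R$ of Lemma \ref{tower-two} is split $F$-regular and has a $p$-basis. The same is then true of
$$R'=(1+xR)^{-1}R,$$
by Lemma \ref{separated}(1) and Remark \ref{basic}(2). Since $R'/xR'=R/xR$, Lemma \ref{tower-two} shows that $R'$ is not Noetherian.

Every maximal ideal $\mathfrak n$ of $R'$ contains $x$, and $R'_{\mathfrak n}/xR'_{\mathfrak n}$ is a field by Lemma \ref{tower-two}. So the maximal ideal of $R'_{\mathfrak n}$ is generated by $x$. By Lemma \ref{separated}, $\bigcap_Nx^NR'_{\mathfrak n}=0$. Hence every nonzero element of $R'_{\mathfrak n}$ is a unit times a power of $x$, and $R'_{\mathfrak n}$ is a discrete valuation ring.

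For (2), take $A$ with $d=3$ and parameters $x,u_0,u_1$, and choose the $a_m$ in the same way. Apply Theorem \ref{B} with $r=2$ and $g_m=u_{m+1}$. The ring $R$ of Lemma \ref{tower-three}, and therefore its localization $S$, is split $F$-regular and has a $p$-basis. By Lemma \ref{separated}(2), $\bigcap_Nx^NS=0$. Lemma \ref{tower-three} now shows that $S$ is a non-Noetherian local unique factorization domain. \qed

\subsection{Proof of Corollary \ref{C}}
We will place the towers over a dense set of points, which the next lemma provides.

\begin{lemma}\label{dense}
Let $B$ be a $p$-basis of $k$. Let $z_1,z_2,\ldots\in k^d$ be an infinite sequence of points whose coordinates, taken all together, are distinct members of $B$. Then the $z_i$ are Zariski dense in $\mathbb A^d_k$.
\end{lemma}

\begin{proof}
Otherwise, choose a nonzero $h\in k[X_1,\dots,X_d]$ of least degree among those vanishing at infinitely many $z_i$. It is not constant. Its coefficients lie in $k^p[B_1]$ for some finite $B_1\subseteq B$, and all but finitely many $z_i$ have no coordinate in $B_1$. If $z_i$ is such a zero of $h$, and $b$ is its $j$-th coordinate, then
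$$0=\partial_b\big(h(z_i)\big)=\frac{\partial h}{\partial X_j}(z_i).$$
By minimality, all partial derivatives of $h$ are zero. Hence $h=\sum_\mu\mu h_\mu^p$, where $\mu$ runs over $p$-monomials in $B$ and the $h_\mu\in k[X_1,\dots,X_d]$ have smaller degree than $h$. Since the $\mu$ are linearly independent over $k^p$, each $h_\mu$ vanishes at every zero of $h$ in $k^d$. This contradicts minimality.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C}}]
Put $r=1$ if $n=2$, and $r=2$ if $n\geq3$. Fix a $p$-basis $B$ of $k$. Choose a regular local ring $O$ of $K/k$, essentially of finite type over $k$, with regular system of parameters $x,y_0,\dots,y_{r-1}$. These elements are algebraically independent over $k$, as one sees from their initial forms. Extend them to a $p$-basis $P$ of $O$ as in Proposition \ref{regular}.

Only finitely many members of $P$ lie outside $k$. So $O$ is a localization of a finitely generated regular $k$-algebra $A_1\subseteq O$ containing $P$. The ring $A_1$ is generated over $A_1^p[P]$ by finitely many elements, each of which lies in $O^p[P]$. After inverting one element of $A_1$, we therefore obtain a finitely generated regular ring $A$ of $K/k$ with $p$-basis $P$.

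Choose distinct members $s_i$, $t_{i,j}$, $a_{i,m}$ of the infinite set $P\cap B$, for $i\geq1$, $0\leq j<r$ and $m\geq0$. In $P$, replace $s_i$ and $t_{i,j}$ by
$$x_i=x-s_i\qquad\text{and}\qquad u_{i,j}=y_j-t_{i,j}.$$
The resulting family still contains $x$ and the $y_j$, and it is again a $p$-basis of $A$. Apply Setup \ref{setup} to it, with $g_{i,m}=u_{i,m+r-1}$, and let $R$ be the ring obtained. It has a $p$-basis by Proposition \ref{exchange}.

The ring $R$ is generated by the subrings $R^{(i)}=A[u_{i,m}:m\geq0]\subseteq A[1/x_i]$, and these are split $F$-regular by Theorem \ref{B}. For $i\neq i'$ we have $x_i-x_{i'}\in k^\times$, so a prime of $R$ contains at most one $x_i$. Each local ring of $R$ is therefore a localization of some $R^{(i)}$. By Lemma \ref{separated}(1) and Proposition \ref{criterion}(1), $R$ is split $F$-regular.

Now let $c\in R$ be nonzero. We will find a non-Noetherian localization of $R[1/c]$. Replacing $c$ by a multiple, we may assume $c\in A$. The morphism
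$$(x,y_0,\dots,y_{r-1})\colon\Spec(A[1/c])\longrightarrow\mathbb A^{r+1}_k$$
is dominant, so its image contains a nonempty open set. By Lemma \ref{dense}, it contains the point $(s_i,t_{i,0},\dots,t_{i,r-1})$ for some $i$. Hence the ideal $(x_i,u_{i,0},\dots,u_{i,r-1})$ of $A$ has a minimal prime $\mathfrak p$ with $c\notin\mathfrak p$.

The derivations of Remark \ref{basic}(3) map $\mathfrak p^2A_{\mathfrak p}$ into $\mathfrak pA_{\mathfrak p}$. They show that $x_i,u_{i,0},\dots,u_{i,r-1}$ are linearly independent in $\mathfrak pA_{\mathfrak p}/\mathfrak p^2A_{\mathfrak p}$. Since $A_{\mathfrak p}$ is regular of dimension at most $r+1$, these elements form a regular system of parameters. The $x_{i'}$ with $i'\neq i$ are units in $A_{\mathfrak p}$, so
$$(A\setminus\mathfrak p)^{-1}R=A_{\mathfrak p}[u_{i,m}:m\geq0].$$
This is a localization of $R[1/c]$. If $r=1$, it is not Noetherian by Lemma \ref{tower-two}. If $r=2$, it has a non-Noetherian localization at a prime by Lemma \ref{tower-three}. In the second case we have found a prime $\mathfrak q$ of $R$ with $c\notin\mathfrak q$ and $R_{\mathfrak q}$ non-Noetherian. Both assertions follow.
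\end{proof}

\subsection{Examples}
We close by describing what remains of Theorem \ref{A}(2) over an arbitrary ground field. One can always achieve purity, but over a perfect field the same tower has no splittings.

\begin{examples}\label{examples}
Let $k$ be any field of characteristic $p$. Since $k((x))$ has infinite transcendence degree over $k(x)$, we can choose $u_0,u_1\in xk[[x]]$ algebraically independent over $k(x)$. Put
$$K=k(x,u_0,u_1),\qquad A=k[x,u_0,u_1]_{(x,u_0,u_1)}.$$
Run the recursion of Lemma \ref{tower-three}, taking for $a_m\in k$ the constant term of the power series $(u_m-u_{m+1}^p)/x$. Then every $u_m$ lies in $xk[[x]]$. So $k[[x]]$ dominates each of the local rings $(A_m,\mathfrak m_m)$, and also their union $S$. In particular $\bigcap_Nx^NS=0$, and $S$ is a non-Noetherian local unique factorization domain.

\begin{enumerate}
\item \emph{The ring $S$ is $F$-pure regular.} Let $c\in S$ be nonzero, and choose $q=p^e$, with $e\geq1$, larger than the order of $c$ in $k[[x]]$. For all large $m$ we have $c\in A_m\setminus\mathfrak m_m^{[q]}$. By Proposition \ref{regular}, $F^e_*A_m$ is a free $A_m$-module, and some coordinate of $F^e_*c$ is a unit. Hence the map
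$$S\longrightarrow S\otimes_{A_m}F^e_*A_m,\qquad 1\longmapsto1\otimes F^e_*c,$$
splits. The direct limit of these maps is the map $S\to F^e_*S$ sending $1$ to $F^e_*c$, which is therefore pure.

\item \emph{If $k$ is perfect, every $p^{-1}$-linear map $\phi\colon S\to S$ is zero.} Extend $\phi$ to $K$. It preserves the discrete valuation ring $V=S_{(x)}$. The residue field of $V$ is generated over $k$ by the classes of the $u_m$, which are $p$-th powers, so it is perfect. It follows that $V=V^p[x]+x^{pN}V$ for every $N$. Since $[K:K^p]=p^3>p$, there is a nonzero $c\in V$ with $\phi(cx^j)=0$ for $0\leq j<p$. Then $\phi(cV)\subseteq x^NV$ for every $N$. Thus $\phi$ vanishes on $cV$, and hence on $K$.
\end{enumerate}
\end{examples}

\end{document}
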